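\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\ar}{\mathrm{ar}}
\newcommand{\Split}{\mathrm{Split}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}
\title{\bf\Large Short proofs of two hypergraph anti-Ramsey theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu and Song proved a removal theorem for colorings with no rainbow copy of a given expansion, and determined the anti-Ramsey number of the expansion of a complete multipartite graph with two added edges. We give short elementary proofs of both results at full strength. For the removal theorem, we also lower the general error term for the $r$-uniform expansion of a $k$-graph from $O(n^k)$ to $O(n^{\max\{2k-r,0\}})$. For the exact theorem, one argument covers all uniformities, and it invokes no removal lemma, regularity lemma or stability theorem.
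\end{abstract}

\section{Introduction}

An \textbf{$r$-graph} $\cH$ is a family of $r$-element subsets, called edges, of a finite set $V(\cH)$. It has $|\cH|$ edges and $v(\cH)$ vertices. A subgraph of an edge-colored complete $r$-graph $K_n^r$ on $[n]$ is \textbf{rainbow} if its edges have distinct colors, and the coloring is \textbf{rainbow-$F$-free} if no copy of $F$ is rainbow. The \textbf{anti-Ramsey number} $\ar(n,F)$ is one more than the largest number of colors in such a coloring. The \textbf{Tur\'an number} $\ex(n,\mathcal F)$ is the largest size of an $n$-vertex hypergraph, of the same uniformity as $\mathcal F$, that contains no member of $\mathcal F$.

Let $F_-$ be the family obtained by deleting one edge of $F$ in all possible ways. We keep any vertices that become isolated, which makes no difference for large $n$. Erd\H{o}s, Simonovits and S\'os~\cite{ESS} showed that $\ar(n,F)\le \ex(n,F_-)+o(n^r)$ for every $r$-graph $F$, and they found the anti-Ramsey number of each complete graph for large $n$. Jiang and Pikhurko~\cite{JP} extended the latter result to doubly edge-critical graphs.

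For $r>k\ge2$, the \textbf{expansion} $H_F^r$ of a $k$-graph $F$ is formed by enlarging each edge with $r-k$ new vertices of its own. A family is expanded member by member. Liu and Song~\cite{LS} proved versions of both results of~\cite{ESS} for expansions, and this note simplifies their proofs. The only outside results we use are two classical theorems of Erd\H{o}s and Zykov, stated in Section~\ref{sec:exact}.

\subsection{Expansions of hypergraphs}

Call $I\subseteq V(F)$ \textbf{independent} if no edge contains two of its vertices. The $k$-graph $F\vee I$ arises from $F$ by replacing each occurrence of a vertex of $I$ in an edge with a new vertex private to that edge. Let $\Split(F)$ consist of all $F\vee I$ with $I$ independent, including $F=F\vee\emptyset$.

\begin{theorem}\label{thm:removal}
Let $r>k\ge2$, let $F$ be a $k$-graph, and let $n$ be sufficiently large. Put $h:=v(H_F^r)$, $s:=\max\{2k-r,0\}$ and
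\[
M:=\min\left\{\ex(n,\Split(F)),\ 2^h\binom ns\right\}.
\]
In any rainbow-$H_F^r$-free coloring of $K_n^r$, each rainbow subgraph becomes $H_{F_-}^r$-free after the deletion of at most $(|F|-1)M$ edges. Hence
\[
\ar(n,H_F^r)\le \ex(n,H_{F_-}^r)+(|F|-1)M+1 .
\]
\end{theorem}

With the first term of the minimum, this is \cite[Theorem~1.1]{LS}. Our proof of that bound is a streamlined form of the original. We keep its packing of edge-disjoint copies, and replace its construction from stars with the observation that $F\vee I$ is already a trace of $H_F^r$.

The second term appears to be new, and its proof involves neither splitting nor Tur\'an numbers. It gives an error of $O(n^{k-1})$ for every $F$, and of $O(1)$ when $r\ge2k$. In comparison, \cite[Corollaries~1.2 and~1.3]{LS} give $O(n)$ for bipartite graphs with a forest added to one side, and $O(n^{k-\alpha})$, for some $\alpha>0$, for $(k+1)$-partite $k$-graphs. Both structural hypotheses can therefore be dropped.

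\subsection{Expansions of graphs}

Write $K_\ell[t]$ for the complete $\ell$-partite graph with parts of size $t$, and $K_\ell^+[t]$ for this graph with one edge added. For $t\ge4$ there are three ways to add two edges to $K_\ell[t]$:
\begin{itemize}
\item in $K_\ell^\alpha[t]$ they lie in one part and share a vertex;
\item in $K_\ell^\beta[t]$ they lie in one part and are disjoint;
\item in $K_\ell^\gamma[t]$ they lie in different parts.
\end{itemize}
We call these two edges \textbf{special}. Given a partition of $[n]$ into $\ell$ parts, an $r$-set is \textbf{crossing} if it has at most one vertex in each part. The number of crossing $r$-sets is largest for a balanced partition, and $t_r(n,\ell)$ denotes this maximum.

\begin{theorem}[{\cite[Theorems~1.4 and~1.5]{LS}}]\label{thm:exact}
Let $\ell\ge r\ge3$, $t\ge4$ and $F\in\{K_\ell^\alpha[t],K_\ell^\beta[t],K_\ell^\gamma[t]\}$. If $r=3$ and $F\ne K_\ell^\gamma[t]$, assume that $t>\ell$ and put $c:=\ell$. Otherwise put $c:=1$. Then, for all sufficiently large $n$,
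\[
\ar(n,H_F^r)=t_r(n,\ell)+c+1 .
\]
\end{theorem}

The argument in~\cite{LS} combines the Hypergraph Removal Lemma, Mubayi's stability theorem~\cite{M} and a probabilistic embedding lemma, and is sketched for $r\ge4$. Li, Tang and Yan~\cite{LTY} independently treated expansions of doubly edge-critical graphs. They start from a stability lemma of Pikhurko~\cite{P}, which also rests on hypergraph regularity, and they analyze $r=3$ and $r\ge4$ separately. Both arguments work with a partition that has exceptional vertices, and must weigh non-crossing edges against missing crossing edges.

We instead read off a partition from the neighborhoods of a single copy of $K_\ell[2t]$ in an auxiliary graph. One claim shows that the $r$-sets with two vertices in a common part carry at most $c$ colors. Applied once, it lets us absorb every exceptional vertex. Applied again, it gives the theorem, with no missing edges to count.

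\medskip
\noindent\textbf{Remarks.}
\begin{itemize}
\item The auxiliary graph, formed by the pairs of large codegree, is a standard tool~\cite{P,LTY}. Gerbner~\cite{G} used such a graph, together with a stability theorem for clique counts, to study Tur\'an numbers of expansions.
\item Passing to large minimum degree and sorting vertices by their neighbors in a fixed complete multipartite graph are classical devices; see Simonovits~\cite{S}.
\item The extremal colorings, and the idea of comparing two colors through an auxiliary edge, are taken from~\cite{LS,LTY}.
\end{itemize}

\section{Proof of Theorem~\ref{thm:removal}}

\begin{proof}[Proof of Theorem~\ref{thm:removal}]
From the given rainbow subgraph, successively delete the edges of copies $Q_1,\dots,Q_m$ of members of $H_{F_-}^r$ until no copy remains. Each has $|F|-1$ edges, so it suffices to show that $m\le M$.

Let $e_i\subseteq V(Q_i)$ be the $k$-set corresponding to the missing edge of $F$. Say that an $r$-set $E$ \textbf{completes} $Q_i$ if $E\cap V(Q_i)=e_i$. Then $Q_i\cup\{E\}$ is a copy of $H_F^r$, so $E$ repeats a color of $Q_i$. The $Q_i$ have disjoint sets of colors, and therefore
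\begin{equation}\label{eq:complete}
\text{if $E$ completes $Q_i$ and $E'$ completes $Q_j$ with $i\ne j$, then their colors differ.}
\end{equation}
In particular, no $r$-set completes two of the $Q_i$. As $n$ is large, the $e_i$ are thus distinct.

\medskip
\noindent\emph{The first bound.}
Let $I$ be independent in $F$. Let $W\subseteq V(H_F^r)$ consist of $V(F)\setminus I$ and one new vertex from each edge that meets $I$. The traces $E\cap W$, for $E\in H_F^r$, form exactly $F\vee I$. Suppose that an injection $W\to[n]$ maps these traces to sets $e_i$, say to $e_1,\dots,e_{|F|}$. Extend it injectively to $V(H_F^r)$, sending the remaining vertices outside $V(Q_1)\cup\dots\cup V(Q_{|F|})$. The edges of the resulting copy of $H_F^r$ complete $Q_1,\dots,Q_{|F|}$, so it is rainbow by~\eqref{eq:complete}, a contradiction. Hence $m\le\ex(n,\Split(F))$.

\medskip
\noindent\emph{The second bound.}
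We adapt the usual random-subset proof of Tuza's set-pair inequality~\cite{T}. Fix an $s$-set $S$ and choose $X\subseteq[n]$ uniformly at random. For each $i$ with $S\subseteq e_i$, the event $X\cap V(Q_i)=e_i$ has probability at least $2^{-h}$. These events are pairwise disjoint. Indeed, if those for $i\ne j$ both occur, then $e_i\cup e_j\subseteq X$ meets $V(Q_i)$ in $e_i$ and $V(Q_j)$ in $e_j$. It has at most $2k-s\le r$ vertices, so padding it with vertices outside $V(Q_i)\cup V(Q_j)$ gives an $r$-set that completes both copies. Thus $S$ lies in at most $2^h$ of the $e_i$. Since every $e_i$ contains an $s$-set, $m\le2^h\binom ns$.

\medskip
The bound on $\ar(n,H_F^r)$ follows by taking a rainbow subgraph with one edge of each color.
\end{proof}

\section{Proof of Theorem~\ref{thm:exact}}\label{sec:exact}

We use two classical facts.
\begin{itemize}
\item (Erd\H{o}s~\cite{E}) For fixed $q$ and $t$, an $m$-vertex $q$-graph containing no complete $q$-partite $q$-graph with parts of size $t$ has $o(m^q)$ edges.
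\item (Zykov~\cite{Z}) For $p\ge q\ge2$, a $K_{p+1}$-free graph on $m$ vertices has at most $\binom pq(m/p)^q$ copies of $K_q$.
\end{itemize}
They enter only through the following estimate, which appears in Alon and Shikhelman~\cite{AS}. We include a standard averaging proof.

\begin{lemma}\label{lem:cliques}
Fix $p\ge q\ge2$ and $t\ge1$. A $K_{p+1}[t]$-free graph on $m$ vertices has at most $\binom pq(m/p)^q+o(m^q)$ copies of $K_q$.
\end{lemma}

\begin{proof}
By Erd\H{o}s's theorem, applied to the hypergraph of $(p+1)$-cliques, there are $o(m^{p+1})$ such cliques. So for fixed $b>p$, a random set of $b$ vertices is $K_{p+1}$-free with probability $1-o(1)$. By Zykov's theorem, the proportion of $q$-sets that are cliques is then at most $\binom pq(b/p)^q/\binom bq+o(1)$. The first term tends to $q!\binom pq p^{-q}$ as $b\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
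We begin with the lower bound. Take a balanced partition $V_1,\dots,V_\ell$ of $[n]$ and give each crossing $r$-set its own color. If $c=1$, give all other $r$-sets one further color. If $c=\ell$, so that $r=3$, use for each $i$ one further color on the triples with at least two vertices in $V_i$. This uses $t_r(n,\ell)+c$ colors.

Suppose that some copy of $H_F^r$ is rainbow, and consider its underlying copy of $F$. This contains two edge-disjoint copies of $K_{\ell+1}$, one through each special edge, and each of them has an edge inside some $V_i$. That is impossible if $c=1$. If $c=\ell$, each $V_i$ spans at most one edge of $F$. Since $t>\ell$, each part of $F$ has two vertices in some $V_i$, and this $V_i$ then meets no other part of $F$. These $\ell$ sets $V_i$ are distinct, so each part of $F$ lies wholly in its own $V_i$. But then one $V_i$ spans both special edges, a contradiction.

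\medskip
For the upper bound, suppose that for arbitrarily large $n$ there is a rainbow-$H_F^r$-free coloring $\chi$ of $K_n^r$ with a rainbow subgraph $\cH$ of size greater than $t_r(n,\ell)+c$. Asymptotic notation refers to this sequence of counterexamples, and all error terms are uniform over vertices.

While the current hypergraph, on $m$ vertices say, has a vertex of degree less than $t_r(m,\ell)-t_r(m-1,\ell)$, delete that vertex. Each deletion increases $|\cH|-t_r(m,\ell)$, so $\binom mr>n-m$ throughout, and the final $m$ tends to infinity with $n$. Renaming it $n$, we may assume that every vertex $v$ has degree
\begin{equation}\label{eq:degree}
d_{\cH}(v)\ge t_r(n,\ell)-t_r(n-1,\ell)=\binom{\ell-1}{r-1}\left(\frac n\ell\right)^{r-1}-o(n^{r-1}).
\end{equation}

Put $h:=v(H_F^r)\ge|F|$. Let $G$ be the graph of pairs that lie in more than $2hn^{r-3}$ edges of $\cH$. From now on, adjacency and the neighborhoods $N(v)$ refer to $G$.

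\begin{claim}\label{cl:extend}
Consider a copy of $F$ on vertices of $[n]$, with special edges $e,e'$ and with all other edges in $G$. Let $E\supseteq e$ and $E'\supseteq e'$ be $r$-sets such that $E\setminus e$, $E'\setminus e'$ and the vertex set of the copy are pairwise disjoint. Then $\chi(E)=\chi(E')$. Moreover, $G$ is $K_\ell^+[t]$-free, and every $G[N(v)]$ is $K_\ell[t]$-free.
\end{claim}

\begin{proof}
Among the edges of $\cH$ through a pair, at most $n^{r-3}$ contain a given third vertex and at most one has a given color. So each pair in $G$ lies in an edge that avoids any $h$ prescribed other vertices and any $h$ prescribed colors. If $\chi(E)\ne\chi(E')$, we can thus expand the remaining edges of $F$ one at a time to get a rainbow $H_F^r$.

A copy of $K_\ell^+[t]$ in $G$, with added edge $e$, becomes a copy of $F$ on adding a suitable pair $e'$. Choose $E'$ first. Since $e\in G$, we can then choose $E$ with a different color, a contradiction. Finally, a vertex joined to all of $K_\ell[t]$ creates a $K_\ell^+[t]$.
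\end{proof}

Call disjoint sets $V_1,\dots,V_\ell\subseteq[n]$ a \textbf{frame} if, for each $i$, we have $|V_i|=n/\ell+o(n)$ and every vertex of $V_i$ has $o(n)$ non-neighbors outside $V_i$.

\begin{claim}\label{cl:frame}
There is a frame.
\end{claim}

\begin{proof}
At most $hn^{r-1}$ edges of $\cH$ are not cliques of $G$. So the set $X$ of vertices lying in more than $n^{r-3/2}$ of them has size $O(\sqrt n)$. For $v\notin X$, Lemma~\ref{lem:cliques} applied to $G[N(v)]$ gives
\[
d_{\cH}(v)\le\binom{\ell-1}{r-1}\left(\frac{|N(v)|}{\ell-1}\right)^{r-1}+o(n^{r-1}).
\]
Comparing with~\eqref{eq:degree}, we see that
\begin{equation}\label{eq:nonneighbors}
\text{every vertex outside $X$ has at most $n/\ell+o(n)$ non-neighbors.}
\end{equation}
Hence $G-X$ has at least $(1-1/\ell-o(1))n^2/2$ edges. By Lemma~\ref{lem:cliques} with $(p,q)=(\ell-1,2)$, it contains a $K_\ell[2t]$, say on $U=U_1\cup\dots\cup U_\ell$.

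For $x\notin U$, let $A(x):=U\setminus N(x)$. If $|A(x)|\le2t$, then for some $i$ the vertex $x$ has at least $t$ neighbors in every $U_j$ with $j\ne i$. A neighbor in $U_i$ would create a $K_\ell^+[t]$, so $A(x)=U_i$. Thus each $A(x)$ either is one of the $U_i$ or has size at least $2t+1$. By~\eqref{eq:nonneighbors},
\[
\sum_{x\notin U}|A(x)|\le|U|\bigl(n/\ell+o(n)\bigr)=2tn+o(n).
\]
So the sets $V_i:=\{x\notin U\cup X: A(x)=U_i\}$ cover all but $o(n)$ vertices.

Each $V_i$ is independent in $G$, since an edge in it would form a $K_\ell^+[t]$ with vertices of $U$. By~\eqref{eq:nonneighbors}, each $V_i$ has size at most $n/\ell+o(n)$, and hence each has size $n/\ell+o(n)$. By~\eqref{eq:nonneighbors} again, a vertex of $V_i$ has only $o(n)$ non-neighbors elsewhere.
\end{proof}

Given a frame, let $\cB_i$ be the family of all $r$-subsets of $[n]$ with at least two vertices in $V_i$, and let $\cB:=\cB_1\cup\dots\cup\cB_\ell$.

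\begin{claim}\label{cl:colors}
For every frame, at most $c$ colors appear on $\cB$. In particular, $|\cH\cap\cB|\le c$.
\end{claim}

\begin{proof}
Any bounded set of vertices from $\bigcup_{j\ne i}V_j$ has $|V_i|-o(n)$ common neighbors in $V_i$. Suppose that the two special edges are placed inside parts of the frame in the pattern of $F$, with any ends in different parts adjacent. Then the rest of $F$ can be embedded in $G$ greedily, avoiding any bounded set of other vertices. This supplies the copy of $F$ for each use of Claim~\ref{cl:extend} below.

\emph{Case $F=K_\ell^\alpha[t]$.} By Claim~\ref{cl:extend}, two members of $\cB_i$ whose intersection is a single vertex of $V_i$ have the same color. Given any $E,E'\in\cB_i$, pick distinct $x\in E\cap V_i$ and $x'\in E'\cap V_i$. Take $r$-sets $D,D'\subseteq V_i$ with $|D\cap D'|=1$ that meet $E\cup E'$ exactly in $x$ and in $x'$, respectively. Then $\chi(E)=\chi(D)=\chi(D')=\chi(E')$.

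\emph{Case $F=K_\ell^\beta[t]$.} Given $E,E'\in\cB_i$, take an $r$-set $D\subseteq V_i\setminus(E\cup E')$. Claim~\ref{cl:extend} gives $\chi(E)=\chi(D)=\chi(E')$.

\emph{Case $F=K_\ell^\gamma[t]$.} Given $E\in\cB_i$ and $E'\in\cB_j$, possibly with $i=j$, pick $a\in[\ell]\setminus\{i,j\}$. Take an $r$-set $D\subseteq V_a\setminus(E\cup E')$ of common neighbors of $(E\cap V_i)\cup(E'\cap V_j)$. Claim~\ref{cl:extend} gives $\chi(E)=\chi(D)=\chi(E')$, so $\cB$ is monochromatic.

In all cases each $\cB_i$ is monochromatic, so at most $\ell$ colors appear. If $r\ge4$, any two of the families $\cB_i$ share a member, so only one color appears.
\end{proof}

It remains to enlarge the frame of Claim~\ref{cl:frame} so that it covers $[n]$. Let $v$ be an uncovered vertex and put $N_j:=N(v)\cap V_j$. Let $d=o(n)$ bound the number of non-neighbors of a frame vertex outside its own part. Some $N_i$ has size less than $\ell t(d+1)=o(n)$, since otherwise we could greedily find a $K_\ell[t]$ in $N(v)$.

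Among the edges of $\cH$ through $v$, at most $2hn^{r-2}$ contain another vertex not adjacent to $v$. Only $o(n^{r-1})$ contain a vertex of $N_i$ or a second uncovered vertex, and at most $c$ lie in $\cB$, by Claim~\ref{cl:colors}. In each remaining edge, the vertices other than $v$ lie in distinct sets $N_j$ with $j\ne i$. So~\eqref{eq:degree} gives
\[
\sum_{J\in\binom{[\ell]\setminus\{i\}}{r-1}}\ \prod_{j\in J}|N_j|\ \ge\ \binom{\ell-1}{r-1}\left(\frac n\ell\right)^{r-1}-o(n^{r-1}).
\]
Every factor is at most $n/\ell+o(n)$, and every $j\ne i$ occurs in some $J$. Therefore $|N_j|=n/\ell+o(n)$ for all $j\ne i$, so $v$ has $o(n)$ non-neighbors outside $V_i$.

Add each of the $o(n)$ uncovered vertices to the part $V_i$ found for it. The result is a frame that partitions $[n]$. For this frame, $\cB$ consists of all non-crossing $r$-sets, so Claim~\ref{cl:colors} gives $|\cH|\le t_r(n,\ell)+c$, a contradiction.
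\end{proof}

\section{Concluding remarks}

$\bullet$ Theorem~\ref{thm:exact} implies that $\ex(n,H^r_{K_\ell^+[t]})\le t_r(n,\ell)$ for $\ell\ge r\ge3$, $t\ge2$ and large $n$. To see this, color an extremal hypergraph with distinct colors and give all other $r$-sets one further color. There is no rainbow expansion of $K_\ell^\gamma[2t]$, because this graph contains two disjoint copies of $K_\ell^+[t]$, each of which would need the further color. Thus Section~\ref{sec:exact} also gives an elementary proof of Pikhurko's formula $\ex(n,H^r_{K_{\ell+1}})=t_r(n,\ell)$ for large $n$~\cite{P}. The same holds for its extension to edge-critical graphs, due to Alon and Pikhurko (see~\cite{G}).

\medskip
\noindent$\bullet$ For $(k,r)=(2,3)$, linearly many deletions can be necessary in Theorem~\ref{thm:removal}. Let $F=K_5$ and split $[n]$ into $\lfloor n/14\rfloor$ blocks of size at least $14$. In each block, place a rainbow expansion of $K_5$ minus an edge, using nine colors private to the block. Give one fixed color among these nine to all other triples with at least two vertices in the block. Give all triples that meet three blocks one further color.

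An expansion of a $K_5$ lying in one block sees at most nine colors. If the $K_5$ meets $j=2,3,4,5$ blocks, then at least $4,7,9,10$ of its edges, respectively, join different blocks, and their expansions see at most $j+1$ colors. So the coloring is rainbow-$H_F^3$-free, while the union of the planted copies is rainbow and needs $\lfloor n/14\rfloor$ deletions.

\end{document}
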